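\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\iv}{^{-1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\me}{\medskip}

\begin{document}

\title{The Sharp Rate of Rapid Decay in\\ Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a multiplicative factor, the best constant in the
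Rapid Decay inequality on the ball of radius $r$ in a non-elementary
group that is hyperbolic relative to subgroups $H_1,\dots,H_m$. It is
given by an explicit formula in the best constants of the $H_i$. In
particular, the degree of rapid decay of the group is the maximum of
$3/2$ and the degrees of the $H_i$.
\end{abstract}

\section{Introduction}

In this paper $G$ is a group with a finite symmetric generating set
$S$, $|g|$ is the word length of $g$, and $B(r)$ is the ball of radius
$r$ around $1$. Radii are integers, and subgroups carry the length of
$G$. For $f\in\C G$ we write $\|f\|$ for the $l^2$-norm and $\|f\|_*$
for the norm of convolution by $f$ on $l^2(G)$. The symbols $\lesssim$
and $\asymp$ hide positive multiplicative constants that depend only on
the groups involved, on $S$, and on the exponent $s$ when there is one.

The \emph{RD function} of a subgroup $H\le G$ is
$$
\rho_H(r)=\sup\{\|f\|_* \;;\; f\in\C H,\ \|f\|=1,\
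f\text{ is supported in }B(r)\}.
$$
The Rapid Decay property (RD) says that this function is bounded by a
polynomial. The infimum $\rd(H)$ of the exponents $s$ with
$\rho_H(r)=O(r^s)$ is the \emph{degree of rapid decay} \cite{N1}. It is
infinite when RD fails.

Dru\c tu and Sapir \cite{DS2} proved that a relatively hyperbolic group
has RD exactly when its peripheral subgroups do. Our main result is the
optimal form of their theorem.

\begin{theorem}[Theorems \ref{upper} and \ref{lower}]\label{main}
Suppose that $G$ is not virtually cyclic and is (strongly) relatively
hyperbolic with respect to proper subgroups $H_1,\dots,H_m$, $m\ge1$.
Then, for $r\ge 1$,
$$
\rho_G(r)\asymp\max_{1\le i\le m}\ \max_{1\le t\le r}
\left(\frac rt\right)^{3/2}\rho_{H_i}(t).
$$
\end{theorem}

The subgroups $H_i$ are not assumed to have RD, and the variable $r$ is
not rescaled. The $H_i$ are finitely generated and undistorted
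\cite{DS1,O1}, so $\rd(H_i)$ can also be computed in a word metric of
$H_i$. Put $\|f\|_{2,s}=\|(1+|\cdot|)^sf\|$.

\begin{corollary}\label{cor}
Let $G,H_1,\dots,H_m$ be as in Theorem \ref{main} and let $s\ge0$.
\begin{itemize}
\item[(a)] We have $\rho_G(r)=O(r^s)$ if and only if $s\ge 3/2$ and
$\rho_{H_i}(r)=O(r^s)$ for all $i$. Hence
$$\rd(G)=\max\{3/2,\rd(H_1),\dots,\rd(H_m)\}.$$
\item[(b)] The Sobolev inequality $\|f\|_*\lesssim\|f\|_{2,s}$ holds on
$\C G$ if and only if $s>3/2$ and
$\sum_{k\ge0}\big(2^{-ks}\rho_{H_i}(2^k)\big)^2<\infty$ for all $i$.
\item[(c)] If the $H_i$ have polynomial growth, and $d$ is the largest
of their growth degrees, then $\rho_G(r)\asymp r^{\max\{3,d\}/2}$.
\end{itemize}
\end{corollary}

For example, both $\Z^d*\Z$ ($d\ge1$) and the non-uniform lattices in
$SO(d+1,1)$ have degree $\max\{3,d\}/2$. The non-uniform lattices in
$SU(n,1)$, $n\ge2$, have degree $n$.

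Each half of Theorem \ref{main} is proved in greater generality. The
upper bound holds for groups that are (*)-relatively hyperbolic, in the
sense of \cite{DS2}, with respect to quasiconvex subgroups. This class
is strictly larger: the example in Proposition \ref{example} shows this
and answers \cite[Problem 2.10]{DS2} in the negative. We do not know
whether quasiconvexity can be dropped (Problem \ref{open}). The lower
bound comes from the inequality $\rho_G(r)\gtrsim(r/t)^{3/2}\rho_G(t)$,
which we prove for all finitely generated acylindrically hyperbolic
groups.

For the upper bound we use the central decompositions of \cite{DS2} to
pass from triangles in $G$ to triangles in peripheral cosets, an
approach that goes back to \cite{RRS} and \cite{L}. The new point is to
count these decompositions with a weight. A geodesic of length $r$ has
room for only $O(r/t)$ peripheral pieces of length $t$, while a
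peripheral triangle costs only the value of $\rho_{H_i}$ at its shortest
side. A dyadic argument then adds up all scales without loss. For the
lower bound we imitate the radial functions on a free group
\cite{Co,N2}, with the generators replaced by an almost extremal
function on $B(t)$.

The following was known before.

\begin{itemize}
\item For non-elementary hyperbolic groups ($m=1$, $H_1=\{1\}$), the
bound $\rho_G(r)\lesssim r^{3/2}$ is due to Haagerup, Jolissaint and de
la Harpe \cite{Ha,J,dlH}. Nica \cite{N2} showed that it is sharp, and
that the Sobolev inequality fails at $s=3/2$.

\item Chatterji and Ruane \cite{CR} proved RD when the $H_i$ have
polynomial growth, and \cite{DS2} treats all $H_i$ with RD. The argument
of \cite{DS2}, in the form given by Sapir \cite[Section 2.2]{Sa}, yields
$\rho_G(r)\lesssim r^{3/2}\max_i\rho_{H_i}(Cr)$. The degree cannot
increase on passing to a subgroup, and $G$ contains a non-abelian free
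group, so this gives
$$\max\{3/2,\max_i\rd(H_i)\}\le\rd(G)\le 3/2+\max_i\rd(H_i).$$
We know of no better general estimate. Corollary \ref{cor}(a) closes the
gap.

\item Santos \cite{San} recently used centroids to prove operator-valued
inequalities, with a polynomial loss, for coarse median groups. These
include groups hyperbolic relative to coarse median groups.
\end{itemize}

The survey \cite{Ch} discusses the problem of finding the best exponent
in RD and its relevance to random walks.

\section{Preliminaries}

\subsection{The RD function}

\noindent\textit{Notation}: Products in $\C G$ are convolutions, and
$g\in G$ is identified with the Dirac function at $g$. We put
$f^*(g)=\overline{f(g\iv)}$ and $\tr f=f(1)$. Thus
$\tr(f\phi)=\tr(\phi f)$ and $\|f\|^2=\tr(f^*f)$. Inequalities in the
cone $\R_+G$ of non-negative finitely supported functions are pointwise.

\me

Replacing $f$ by its absolute value does not decrease $\|f\|_*$, so only
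non-negative functions need to be considered. For $f\in\R_+G$ the norm
$\|f\|_*$ is the supremum of $\tr(f\phi\psi)$ over $\phi,\psi\in\R_+G$
of norm $1$. An element of $\C H$ has the same operator norm on $l^2(H)$
as on $l^2(G)$, and $1\le\rho_H\le\rho_G$.

For $u,v\in\R_+G$ we have
\begin{equation}\label{pos}
u^*u\ge\|u\|^2\cdot 1,\qquad\text{and therefore}\qquad
\|uv\|\ge\|u\|\,\|v\|.
\end{equation}
A function supported in $B(r+c)$ is a sum of $|B(c)|$ functions with
disjoint supports, each contained in a translate of $B(r)$. Hence
\begin{equation}\label{shift}
\rho_G(r+c)\le|B(c)|^{1/2}\rho_G(r).
\end{equation}

We also need a local version of $\rho_G$. Let $\tau(r)$ be the maximum
of $\tr(f_1f_2f_3)$ over all $f_1,f_2,f_3\in\R_+G$ of norm $1$ supported
in $B(r)$. The function $\tau$ is non-decreasing, and
$1\le\tau\le\rho_G$.

\begin{lemma}\label{xi}
If $G$ is infinite and $t\ge2$, there is $\xi=\xi^*\in\R_+G$ of norm
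$1$, supported in $B(t)\setminus\{1\}$, with
$\tr\xi^3\ge\tau(t)/864$.
\end{lemma}

\proof It is enough to find $f_1,f_2,f_3\in\R_+G$ of norm at most $1$,
supported in $B(t)\setminus\{1\}$, with $\tr(f_1f_2f_3)\ge\tau(t)/4$.
Indeed, $\zeta=\sum_j(f_j+f_j^*)$ then has norm at most $6$ and
$\tr\zeta^3\ge\tau(t)/4$, and we take $\xi=\zeta/\|\zeta\|$.

If $\tau(t)\ge4$, take an extremal triple and erase the three values at
$1$. Each erasure lowers the trace by at most $1$, and
$\tau(t)-3\ge\tau(t)/4$. If $\tau(t)<4$, take the triple
$x,y,(xy)\iv$, where $x,y\in B(1)\setminus\{1\}$ and $xy\ne1$.
\endproof

\begin{lemma}\label{square}
For $t\ge1$ and $n\ge0$,
$$\rho_G(t)\le2\,\rho_G(2^nt)^{2^{-n}}\prod_{j=1}^n\tau(2^jt)^{2^{-j}}.$$
\end{lemma}

\proof Let $f=f^*\in\R_+G$ be supported in $B(t)$, and put
$f_j=f^{2^j}$. Then
$$\|f_j\|^2=\tr(f_{j-1}f_{j-1}f_j)\le\tau(2^jt)\|f_{j-1}\|^2\|f_j\|.$$
By induction,
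$\|f_n\|^{2^{-n}}\le\|f\|\prod_{j=1}^n\tau(2^jt)^{2^{-j}}$. Since $f$ is
self-adjoint, $\|f\|_*^{2^n}=\|f_n\|_*\le\rho_G(2^nt)\|f_n\|$. This
gives the required bound for $f$ without the factor $2$. For a general
$f\in\R_+G$, apply it to $f+f^*$.
\endproof

\begin{lemma}\label{finite}
Let $K$ be a finite normal subgroup of $G$, and let $\bar G=G/K$ be
generated by the image of $S$. Then
$\rho_{\bar G}\le\rho_G\le|K|^{1/2}\rho_{\bar G}$. If the inequality
$\|f\|_*\lesssim\|f\|_{2,s}$ holds in $G$, it holds in $\bar G$.
\end{lemma}

\proof For $f\in\R_+G$ put $\bar f(gK)=\sum_{x\in gK}f(x)$. Restricting
convolution by $f$ to $K$-invariant functions gives
$\|\bar f\|_*\le\|f\|_*$. For $\phi\in\R_+G$ let $\widehat\phi(gK)$ be
the norm of $\phi$ on $gK$. The triangle inequality gives
$\widehat{f\phi}\le\bar f\,\widehat\phi$, so $\|f\|_*=\|\bar f\|_*$. Now
$\|\bar f\|\le|K|^{1/2}\|f\|$. In the other direction, every element of
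$\R_+\bar G$ is $\bar f$ for some $f$ supported on a transversal of
shortest coset representatives. This $f$ has the same radius of support
and the same weighted norms as $\bar f$.
\endproof

\subsection{(*)-relative hyperbolicity}

\noindent\textit{Notation}: Geodesics in the Cayley graph are regarded
as sequences of vertices, and $\nn_\sigma(P)$ is the closed
$\sigma$-neighborhood of $P$. The indices of vertices and sides of a
triangle are taken modulo $3$.

\begin{definition}\label{star}
For subgroups $H_1,\dots,H_m$ of $G$ and non-negative integers
$\sigma,\delta,\sigma'$ we consider two conditions.
\begin{itemize}
\item[(*)] For every geodesic triangle $v_1v_2v_3$ there is a left coset
$P$ of some $H_i$ with the following properties. All three sides meet
$\nn_\sigma(P)$. For each $j$, the last point of $[v_{j-1},v_j]$ in
$\nn_\sigma(P)$ is within $\delta$ of the first point of
$[v_j,v_{j+1}]$ in $\nn_\sigma(P)$.
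\item[(Q)] For every left coset $P$ of some $H_i$, all geodesics with
endpoints in $\nn_\sigma(P)$ lie in $\nn_{\sigma'}(P)$.
\end{itemize}
\end{definition}

Condition (*) is the (*)-relative hyperbolicity of \cite{DS2}; working
with vertices only affects the value of $\delta$. Condition (Q) is
quasiconvexity.

\begin{proposition}[\cite{DS1}, Lemma 4.15, Corollary 8.14, Lemma 8.19;
see also \cite{DS2}, Proposition 2.9]\label{centre}
If $G$ is relatively hyperbolic with respect to $H_1,\dots,H_m$, then
for every finite generating set conditions (*) and (Q) hold with
suitable $\sigma,\delta,\sigma'$.
\end{proposition}

\subsection{Acylindrically hyperbolic groups}

A group is acylindrically hyperbolic if and only if it has a proper
infinite hyperbolically embedded subgroup \cite[Theorem 1.2]{O2}. The
groups in Theorem \ref{main} have this property. Indeed, the $H_i$ are
hyperbolically embedded \cite[Proposition 4.28]{DGO}, and if they are
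all finite then $G$ is a non-elementary hyperbolic group. We use
acylindrical hyperbolicity only through the following consequence of
the work of Dahmani, Guirardel and Osin.

\begin{proposition}\label{dgo}
If $G$ is acylindrically hyperbolic, there are a finite normal subgroup
$K$, an element $g$ of infinite order in $\bar G=G/K$ with
$E=\langle g\rangle\ne\bar G$, and an integer $M\ge1$ with the following
property. Suppose that $g^{k_1}u_1\cdots g^{k_p}u_p=1$ in $\bar G$, and
that the cosets
$$P_l=g^{k_1}u_1\cdots g^{k_{l-1}}u_{l-1}E,\qquad 1\le l\le p,$$
are pairwise distinct. Then
$\sum_l|k_l|\le M\big(p+\sum_l|u_l|\big)$.
\end{proposition}

\proof By \cite[Theorem 6.14]{DGO} there is a finite normal subgroup $K$
and a subgroup $\tilde E=\langle\tilde g\rangle\times K\cong\Z\times K$
that is hyperbolically embedded in $G$ with respect to some set $X$. We
may assume that $S\subset X$ \cite[Corollary 4.27]{DGO}.

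Consider a cycle of length $n$ in the Cayley graph of $G$ over the
alphabet $X\sqcup\tilde E$. A \emph{component} of the cycle is a maximal
subpath labelled by letters of $\tilde E$. It is \emph{isolated} if no
other component lies in the same left coset of $\tilde E$. By
\cite[Lemma 4.11 and Theorem 4.24]{DGO}, there is a finite set
$Y\subset\tilde E$, independent of the cycle, such that the labels of
the isolated components lie in $\langle Y\rangle$ and have total
$Y$-length $O(n)$.

Let $g$ be the image of $\tilde g$. Since $G$ is not virtually cyclic,
$E\ne\bar G$. To lift the given relation to $G$, write each $u_l$ as a
shortest word in $S$, and append a word in $S$ of bounded length
representing an element of $K$. This gives a cycle of length
$p+\sum_l|u_l|+O(1)$, in which the edges $\tilde g^{k_l}$ with $k_l\ne0$
are isolated components. The projection $\tilde E\to\Z$ is bounded on
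$Y$, so $|k_l|$ is at most a constant times the $Y$-length of
$\tilde g^{k_l}$.
\endproof

Every element of $\bar G*\langle z\rangle$ has a unique reduced form
$y_0z^{\epsilon_1}y_1\cdots z^{\epsilon_n}y_n$. Here $n\ge0$,
$\epsilon_j=\pm1$, $y_j\in\bar G$, and $y_j\ne1$ whenever $0<j<n$ and
$\epsilon_{j+1}=-\epsilon_j$. Let $W_t$ be the set of elements whose
coefficients $y_j$ all lie in $B(t)$, with no restriction on $n$.

Statements like the next one appear in the study of mixed identities. In
particular, Bradford and Sisto \cite{BS} obtain elements of linear
length from random walks. We include a direct proof of the form that we
need.

\begin{lemma}\label{free}
Let $\bar G$ be as in Proposition \ref{dgo}. There is an integer $C$
such that for every $t\ge1$ some $z(t)\in B(Ct)$ has the following
property: the homomorphism $\bar G*\langle z\rangle\to\bar G$ that fixes
$\bar G$ and sends $z$ to $z(t)$ is injective on $W_t$.
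\end{lemma}

\proof Choose a generator $h\notin E$. The case $p=1$ of Proposition
\ref{dgo} gives $|k|\le M(1+|g^k|)$. Moreover
$h^\epsilon g^kh^{-\epsilon}\notin E$ for $k\ne0$ and $\epsilon=\pm1$.
Indeed, if this element were $g^l$, the relations
$g^{-nl}h^\epsilon g^{nk}h^{-\epsilon}=1$ would contradict the case
$p=2$ for large $n$. Put $T=4t+2$ and $N=2M(T+1)+1$.

We claim that
\begin{equation}\label{alt}
g^{k_1}u_1\cdots g^{k_p}u_p\ne1\quad\text{if }p\ge1,\text{ all }
|k_l|\ge N,\text{ and all }u_l\in B(T)\setminus E.
\end{equation}
Otherwise the sequence of cosets $P_1,\dots,P_{p+1}$ has
$P_{p+1}=P_1$. Choose $i<j$ with $P_i=P_j$ and $j-i$ minimal. Then
$j-i\ge2$ because $u_i\notin E$, and for some $k$ we have
$g^ku_ig^{k_{i+1}}u_{i+1}\cdots g^{k_{j-1}}u_{j-1}=1$. The cosets of
this relation are a left translate of $P_i,\dots,P_{j-1}$, so they are
distinct. Proposition \ref{dgo} gives
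$$(j-i-1)N\le M(j-i)(T+1)\le2M(T+1)(j-i-1),$$
contrary to the choice of $N$.

Put $z(t)=g^Nhg^Nhg^N$. Its length is $O(t)$. Let $w\ne w'$ be in $W_t$.
The coefficients of the reduced form of $w\iv w'$ lie in $B(2t)$. So
$w\iv w'$ is conjugate either to a non-trivial element of $\bar G$, and
we are done, or to a cyclically reduced word
$z^{\epsilon_1}y_1\cdots z^{\epsilon_n}y_n$ with $n\ge1$ and all
$y_j\in B(4t)$. With $\epsilon_{n+1}=\epsilon_1$, the image of this word
is conjugate to
$$g^{\epsilon_1N}v_1\cdots g^{\epsilon_nN}v_n,\qquad\text{where}\quad
v_j=h^{\epsilon_j}g^{\epsilon_jN}\,y_j\,g^{\epsilon_{j+1}N}h^{\epsilon_{j+1}}.$$
There are three cases for each $j$.
\begin{itemize}
\item If $y_j\notin E$, we leave $v_j$ as it is.
\item If $y_j=g^k$ and $\epsilon_{j+1}=\epsilon_j$, then
$v_j=h^{\epsilon_j}g^{k+2\epsilon_jN}h^{\epsilon_j}$. Here
$|k|\le M(1+4t)<N$, so $|k+2\epsilon_jN|\ge N$.
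\item If $y_j=g^k$ and $\epsilon_{j+1}=-\epsilon_j$, then $k\ne0$, so
$v_j=h^{\epsilon_j}g^kh^{-\epsilon_j}\in B(T)\setminus E$.
\end{itemize}
The product thus has the form (\ref{alt}) and is not $1$.
\endproof

\section{Proof of the main result}

\subsection{The upper bound}

\begin{theorem}\label{upper}
If $G$ and $H_1,\dots,H_m$ satisfy (*) and (Q), then
$$\rho_G(r)\lesssim\max_{1\le i\le m}\ \max_{1\le t\le r}
(r/t)^{3/2}\rho_{H_i}(t).$$
\end{theorem}

\noindent\textit{Convention}: Put $\kappa=\sigma+\delta$. Bounded values
of $r$ are absorbed by the constant, so we fix $r>2\kappa$. We use the
weight
$$L(g)=\min\{1+|g|,\,r\},$$
which satisfies $L(g\iv)=L(g)$ and $L(gh)\le L(g)+L(h)$. For each
$g\in G$ we fix a geodesic $\q_g$ from $1$ to $g$.

\begin{definition}
Let $\ddd_i(g)$ be the set of triples $(a,\eta,b)\in G\times H_i\times G$
such that
\begin{itemize}
\item $g=a\eta b\iv$ and $\q_g$ meets $\nn_\sigma(aH_i)$;
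\item the first and last points of $\q_g$ in $\nn_\sigma(aH_i)$ are
within $\kappa$ of $a$ and $a\eta$, respectively.
\end{itemize}
Following \cite{DS2}, we call these triples \emph{central
decompositions} of $g$.
\end{definition}

Since $|b|$ is the distance from $a\eta$ to $g$, every central
decomposition satisfies
\begin{equation}\label{size}
|a|,\ |\eta|,\ |b|\le|g|+2\kappa.
\end{equation}
In particular $\ddd_i(g)$ is finite.

\begin{lemma}\label{tri}
If $g_1g_2g_3=1$, there are an index $i$, elements $a_1,a_2,a_3\in G$
and elements $\eta_1,\eta_2,\eta_3\in H_i$ such that
$\eta_1\eta_2\eta_3=1$ and $(a_j,\eta_j,a_{j+1})\in\ddd_i(g_j)$ for all
$j$.
\end{lemma}

\proof Apply (*) to the triangle with vertices $v_1=1$, $v_2=g_1$,
$v_3=g_1g_2$ and sides $v_j\q_{g_j}$. Let $P$ be the resulting coset.
Choose $p_j\in P$ within $\sigma$ of the first point of the $j$-th side
in $\nn_\sigma(P)$. Then $p_{j+1}$ is within $\kappa$ of the last such
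point. Take $a_j=v_j\iv p_j$ and $\eta_j=p_j\iv p_{j+1}$.
\endproof

The next lemma is the only place where (Q) is used. Without the weight
$L$ it is essentially \cite[Lemma 3.4]{DS2}.

\begin{lemma}\label{pack}
Uniformly in $g\in G$,
$$\sum_{(a,\eta,b)\in\ddd_i(g),\ |a|\le r}L(\eta)\lesssim r
\qquad\text{and}\qquad
\sum_{(a,\eta,b)\in\ddd_i(g),\ |b|\le r}L(\eta)\lesssim r.$$
\end{lemma}

\proof Let $P$ be a left coset of $H_i$ such that $\q_g$ meets
$\nn_\sigma(P)$. Let $I_P$ be the set of vertices of $\q_g$ from the
first to the last one in $\nn_\sigma(P)$, and put
$J_P=I_P\cap B(2r+\kappa)$.

A central decomposition of $g$ is determined by $a$ and $a\eta$, so at
most $|B(\kappa)|^2$ of them have $aH_i=P$. Each of these satisfies
$1+|\eta|\le|I_P|+2\kappa$. If also $|a|\le r$, then $I_P$ starts in
$B(r+\kappa)$, so $|J_P|\ge\min\{|I_P|,r\}$. Hence
$L(\eta)\le(1+2\kappa)|J_P|$.

By (Q), a vertex can lie in $I_P$ only if $P$ meets the ball of radius
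$\sigma'$ around it. This happens for at most $|B(\sigma')|$ cosets $P$.
Therefore $\sum_P|J_P|\le|B(\sigma')|(2r+\kappa+1)$, which proves the
first estimate. For the second, read $\q_g$ backwards from $g$.
\endproof

\begin{lemma}\label{dyadic}
Let $H\le G$ and $\mu=\max_{1\le t\le r}t^{-3/2}\rho_H(t)$. If
$\phi_1,\phi_2,\phi_3\in\R_+H$ and $\phi_1$ is supported in $B(r)$, then
$$\tr(\phi_1\phi_2\phi_3)\le68\,\mu\prod_{j=1}^3\|L^{1/2}\phi_j\|.$$
\end{lemma}

\proof For $k\ge0$ let $\phi_{j,k}$ be the restriction of $\phi_j$ to
$\{2^k\le L<2^{k+1}\}$, and put $\alpha_j(k)=\|L^{1/2}\phi_{j,k}\|$. We
may normalize so that $\sum_k\alpha_j(k)^2=1$ for each $j$.

Suppose that $\tr(\phi_{1,k_1}\phi_{2,k_2}\phi_{3,k_3})\ne0$. By
subadditivity of $L$, the triple $(k_1,k_2,k_3)$ is a permutation of
$(k,l,l+e)$ with $k\le l$ and $e\in\{0,1\}$. One of the three factors is
supported in $B(t)$, where $t=\min\{2^{k+1},r\}$. If $2^{k+1}\le r$,
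this is true of the factor with index $k$. Otherwise it is true of the
first factor. Using the operator norm on that factor, we obtain
\begin{align*}
\tr(\phi_{1,k_1}\phi_{2,k_2}\phi_{3,k_3})
&\le\mu\,2^{3(k+1)/2}\prod_j2^{-k_j/2}\alpha_j(k_j)\\
&\le2^{3/2}\mu\,2^{k-l}\,\alpha_1(k_1)\alpha_2(k_2)\alpha_3(k_3).
\end{align*}
Fix the permutation and $e$; there are $12$ choices. Bound the term
$\alpha_j(k)$ with the smallest index by $1$. Then sum over $k$, using
$\sum_{k\le l}2^{k-l}\le2$, and over $l$, using the Cauchy--Schwarz
inequality. The total is at most $12\cdot2\cdot2^{3/2}\mu<68\mu$.
\endproof

\proof[Proof of Theorem \ref{upper}]
Let $f_1,f_2,f_3\in\R_+G$ have norm $1$, with $f_1$ supported in
$B(r-2\kappa)$. For $\eta\in H_i$ we define three $G\times G$ matrices
$M^i_j(\eta)$. The entry $(a,b)$ of $M^i_j(\eta)$ is $f_j(a\eta b\iv)$
if $(a,\eta,b)\in\ddd_i(a\eta b\iv)$ and
$$|a|\le r\quad(\text{for }j=1,2),\qquad\qquad
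|b|\le r\quad(\text{for }j=3).$$
All other entries are $0$. Altogether only finitely many entries are
non-zero. Let $\phi^i_j(\eta)$ be the Hilbert--Schmidt norm of
$M^i_j(\eta)$. By (\ref{size}), $\phi_1^i$ is supported in $B(r)$. By
Lemma \ref{pack},
\begin{equation}\label{weighted}
\|L^{1/2}\phi^i_j\|^2\lesssim r\sum_{g\in G}f_j(g)^2=r.
\end{equation}

Consider a non-zero term $f_1(g_1)f_2(g_2)f_3(g_3)$ of
$\tr(f_1f_2f_3)$, and apply Lemma \ref{tri} to it. By (\ref{size}) for
$g_1$ we have $|a_1|,|a_2|\le r$. So the term equals
$$M^i_1(\eta_1)_{a_1a_2}\,M^i_2(\eta_2)_{a_2a_3}\,M^i_3(\eta_3)_{a_3a_1}.$$
The $a_j$ and $\eta_j$ determine the $g_j$, so different terms give
different such products. The trace of a product of three matrices is at
most the product of their Hilbert--Schmidt norms. Hence
$$\tr(f_1f_2f_3)\le\sum_{i=1}^m\ \sum_{\eta_1\eta_2\eta_3=1}
\operatorname{Tr}\big(M^i_1(\eta_1)M^i_2(\eta_2)M^i_3(\eta_3)\big)
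\le\sum_{i=1}^m\tr(\phi^i_1\phi^i_2\phi^i_3).$$
Lemma \ref{dyadic} and (\ref{weighted}) now give
$$\rho_G(r-2\kappa)\lesssim r^{3/2}\max_i\max_{1\le t\le r}
t^{-3/2}\rho_{H_i}(t),$$
and we conclude by (\ref{shift}).
\endproof

\subsection{The lower bound}

\begin{theorem}\label{lower}
Let $G$ be a finitely generated acylindrically hyperbolic group.
\begin{itemize}
\item[(a)] We have $\rho_G(r)\gtrsim(r/t)^{3/2}\rho_G(t)$ for all
$1\le t\le r$.
\item[(b)] For $s\ge0$, the inequality $\|f\|_*\lesssim\|f\|_{2,s}$
holds on $\C G$ if and only if
$\sum_{k\ge0}\big(2^{-ks}\rho_G(2^k)\big)^2<\infty$.
\end{itemize}
\end{theorem}

\proof The ``if'' part of (b) holds in every group. Split $f$ over the
sets $\{2^k\le1+|g|<2^{k+1}\}$, bound each piece using
$\rho_G(2^{k+1})$, and apply the Cauchy--Schwarz inequality. For the
other assertions, Lemma \ref{finite} allows us to replace $G$ by the
quotient $\bar G$ of Proposition \ref{dgo}. So Lemma \ref{free} applies
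to $G$.

\me

(a) Let $t\ge2$, let $\xi$ be given by Lemma \ref{xi}, and put
$$\beta=\frac{z(t)+z(t)\iv}{\sqrt2},\qquad U_l=(\xi\beta)^l,\qquad
F_l=U_l\,\xi\qquad(l\ge0).$$
Since $\xi(1)=0$, expanding $F_l$ gives a combination of images of
reduced words from $W_t$ with exactly $l$ letters $z^{\pm1}$. By Lemma
\ref{free}, the $F_l$ have norm $1$ and pairwise disjoint supports.

As $\xi$ and $\beta$ are self-adjoint, $F_{i+j}=U_i\xi U_j^*$. By
(\ref{pos}) we have $\|U_j\|\ge1$, so $U_j^*U_j$ dominates the Dirac
function at $1$. Therefore, for all $i,j,k\ge0$,
$$\tr(F_{i+j}F_{j+k}F_{k+i})
=\tr\big(\xi\,U_j^*U_j\,\xi\,U_k^*U_k\,\xi\,U_i^*U_i\big)\ge\tr\xi^3.$$
For $n\ge1$ put $F=F_0+\dots+F_{2n-2}$. This function is supported in
$B(2n(C+1)t)$, and $\|F\|^2=2n-1$. The $n^3$ triples $(i+j,j+k,k+i)$
with $0\le i,j,k<n$ are distinct, so $\tr F^3\ge n^3\tr\xi^3$. Hence
$$\tau\big(2n(C+1)t\big)\ge\frac{n^3\tr\xi^3}{(2n)^{3/2}}
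\gtrsim n^{3/2}\tau(t).$$
Together with the monotonicity of $\tau$, which covers the case $t=1$
and the case of bounded $r/t$, this gives
\begin{equation}\label{tau}
\rho_G(r)\ge\tau(r)\gtrsim(r/t)^{3/2}\tau(t)\qquad(1\le t\le r).
\end{equation}

It remains to replace $\tau(t)$ by $\rho_G(t)$. Put
$\mu=r^{-3/2}\rho_G(r)$, and let $n$ be maximal with $2^nt\le r$. By
(\ref{tau}) and the choice of $n$, there is a constant $C_1$ such that
$$\tau(2^jt)\le C_1\mu\,(2^jt)^{3/2}\quad(1\le j\le n),\qquad
\rho_G(2^nt)\le\rho_G(r)\le C_1\mu\,(2^nt)^{3/2}.$$
Insert these bounds into Lemma \ref{square}. The exponents there add up
to $1$, and $n2^{-n}+\sum_{j=1}^nj2^{-j}\le2$. We obtain
$\rho_G(t)\le16\,C_1\mu\,t^{3/2}$, which is (a).

\me

(b) Assume that $\|f\|_*\lesssim\|f\|_{2,s}$. We construct functions at
all scales that have a common test vector. Let $D\ge2C+3$ be a power of
$2$. For $k\ge1$ put $t_k=D^k$ and $z_k=z(t_k)$, and let $\xi_k$ be
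given by Lemma \ref{xi} for $t_k$. Define
$$V_0=1,\qquad V_k=V_{k-1}z_k\xi_k,\qquad
f_k=V_{k-1}z_k\xi_kz_k\iv V_{k-1}^*.$$
By induction, $V_k$ and $f_k$ are supported in $B(t_{k+1})$. Lemma
\ref{free} for $t=t_k$ then shows, again by induction, that
$\|V_k\|=\|f_k\|=1$ and that $f_k$ vanishes on $B(t_k)$. In particular
the $f_k$ have disjoint supports.

For $n\ge k$ write $V_n=A\xi_kZ$, where $A=V_{k-1}z_k$ and
$Z=z_{k+1}\xi_{k+1}\cdots z_n\xi_n$. Then $f_k=A\xi_kA^*$. By
(\ref{pos}), both $A^*A$ and $ZZ^*$ dominate the Dirac function at $1$.
So
$$\tr(V_n^*f_kV_n)=\tr\big(\xi_k\,A^*A\,\xi_k\,A^*A\,\xi_k\,ZZ^*\big)
\ge\tr\xi_k^3\gtrsim\tau(t_k).$$
For $f=\sum_{k=1}^nc_kf_k$ with $c_k\ge0$ it follows that
$$\sum_{k=1}^nc_k\tau(t_k)\lesssim\tr(V_n^*fV_n)\le\|f\|_*
\lesssim\Big(\sum_{k=1}^nc_k^2t_k^{2s}\Big)^{1/2}.$$
Taking $c_k=\tau(t_k)t_k^{-2s}$, we see that
$\sum_k\tau(t_k)^2t_k^{-2s}<\infty$. Since $\tau$ is monotone, the
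sequence $\gamma_k=2^{-ks}\tau(2^k)$ is square summable.

Our assumption implies that $\rho_G$ is polynomially bounded, so
$\rho_G(2^nt)^{2^{-n}}\to1$ as $n\to\infty$. Lemma \ref{square} and the
inequality between weighted geometric and arithmetic means give
$$2^{-ks}\rho_G(2^k)\le2^{2s+1}\prod_{j\ge1}\gamma_{k+j}^{2^{-j}}
\le2^{2s+1}\sum_{j\ge1}2^{-j}\gamma_{k+j}.$$
The right hand side is square summable in $k$.
\endproof

\subsection{End of the proof}

\proof[Proof of Theorem \ref{main}]
The upper bound follows from Proposition \ref{centre} and Theorem
\ref{upper}. The lower bound follows from Theorem \ref{lower}(a), since
$G$ is acylindrically hyperbolic and $\rho_G\ge\rho_{H_i}$.
\endproof

\proof[Proof of Corollary \ref{cor}]
Taking $t=1$ and $t=r$ in Theorem \ref{main} gives
$\rho_G(r)\gtrsim r^{3/2}$ and $\rho_G(r)\gtrsim\rho_{H_i}(r)$. Together
with Theorem \ref{lower}(b), this shows that the conditions in (a) and
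(b) are necessary.

Sufficiency in (a) holds because $(r/t)^{3/2}t^s\le r^s$ for $s\ge3/2$
and $t\le r$. For (b), round $t$ up to a power of $2$ in Theorem
\ref{main} to get
$$2^{-ks}\rho_G(2^k)\lesssim\sum_{i=1}^m\sum_{j=0}^k
2^{-(k-j)(s-3/2)}\cdot2^{-js}\rho_{H_i}(2^j).$$
Under the conditions in (b), each inner sum is the convolution of a
summable sequence with a square summable one. So Theorem \ref{lower}(b)
applies.

In (c) each $H_i$ is amenable, so $\|f\|_*=\|f\|_1$ on $\R_+H_i$ and
$\rho_{H_i}(t)=|B(t)\cap H_i|^{1/2}$. As $H_i$ is undistorted, this is
$\asymp t^{d_i/2}$, where $d_i$ is the growth degree of $H_i$. Now apply
Theorem \ref{main}.
\endproof

\subsection{Beyond relative hyperbolicity}

Dru\c tu and Sapir asked whether a group satisfying (*) must be
relatively hyperbolic with respect to subgroups of the $H_i$
\cite[Problem 2.10]{DS2}. The answer is negative, even for convex
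subgroups of infinite index.

\begin{proposition}\label{example}
There is a right-angled Coxeter group $W$ that satisfies (*) and (Q)
with respect to two subgroups of infinite index, but is not relatively
hyperbolic with respect to any family of proper subgroups.
\end{proposition}

\proof Let $\Gamma_1$ be the graph with vertices $a_j,b_j$
($1\le j\le4$) in which each of $a_j,b_j$ is joined to each of
$a_{j+1},b_{j+1}$. Glue a second copy $\Gamma_2$ to it along the two
vertices $a_1,a_4$. Let $W,W_1,W_2$ be the right-angled Coxeter groups
of $\Gamma_1\cup\Gamma_2$, $\Gamma_1$, $\Gamma_2$, with their standard
generators. Then $W=W_1*_AW_2$, where $A=\langle a_1,a_4\rangle$ is
infinite dihedral, and the $W_i$ have infinite index. A vertex outside
$\Gamma_i$ has at most one neighbor in $\Gamma_i$.

We use the following standard facts \cite{Da}. Two reduced words for the
same element differ by swaps of adjacent commuting letters. In
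particular the cosets of $W_i$ are convex, so (Q) holds with
$\sigma=\sigma'=0$. Each left coset of $W_i$ has a unique shortest
element $u$, and $|uv|=|u|+|v|$ for $v\in W_i$.

Let $P$ be a left coset of $W_i$ and let $x\in W$. Let $\pi(x)=xu$ be
the point of $P$ nearest to $x$. We claim that if a geodesic from $x$
first meets $P$ at $\pi(x)v$, then $|v|\le1$. This is clear if $x\in P$.
Otherwise the geodesic up to that point spells a reduced word for $uv$
whose last letter $c$ is not in $\Gamma_i$. Compare it with a reduced
word for $u$ followed by one for $v$. The letter $c$ must be swapped
past every letter of $v$, so these letters are neighbors of $c$ in
$\Gamma_i$. There is at most one such neighbor, and the claim follows.

Given a geodesic triangle $x_1x_2x_3$, let the coset $P$ be the median
of the vertices $x_jW_1$ in the Bass--Serre tree. As $y$ runs along a
side $[x_j,x_{j+1}]$, the edges $yA$ of the tree form a connected set
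containing $x_jW_1$ and $x_{j+1}W_1$. So $P$ is an endpoint of one of
these edges, which means that the side meets $P$. By the claim, the two
sides issuing from $x_j$ both enter $P$ within distance $1$ of
$\pi(x_j)$. Thus (*) holds with $\sigma=0$ and $\delta=2$.

Now suppose that $W$ is relatively hyperbolic. Then every virtually
$\Z^2$ subgroup lies in a conjugate of a peripheral subgroup, and
distinct such conjugates have finite intersection \cite{DS1,O1}. The
subgroups $\langle a_j,b_j,a_{j+1},b_{j+1}\rangle$ are virtually $\Z^2$,
and consecutive ones have infinite intersection. So $W_1$ lies in one
peripheral conjugate, and likewise $W_2$. Since $A$ is infinite, these
two conjugates coincide and are equal to $W$.
\endproof

\begin{remark}
Condition (Q) is automatic for relatively hyperbolic groups, so it puts
no restriction on Theorem \ref{main}. The qualitative theorem of
\cite{DS2}, however, needs only (*). In that generality we have not
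improved the bound $\rho_G(r)\lesssim r^{3/2}\max_i\rho_{H_i}(Cr)$,
because our proof of Lemma \ref{pack} does not work without (Q).
\end{remark}

\begin{prob}\label{open}
Does Theorem \ref{upper} hold under condition (*) alone?
\end{prob}

\begin{thebibliography}{DGO}

\bibitem[BS]{BS} H. Bradford, A. Sisto, \emph{Non-solutions to mixed
equations in acylindrically hyperbolic groups coming from random walks},
arXiv:2504.15456.

\bibitem[Ch]{Ch} I. Chatterji, \emph{Introduction to the Rapid Decay
property}, Contemp. Math. 691 (2017); arXiv:1604.06387.

\bibitem[CR]{CR} I. Chatterji, K. Ruane, \emph{Some geometric groups
with rapid decay}, Geom. Funct. Anal. 15 (2005), 311--339.

\bibitem[Co]{Co} J. M. Cohen, \emph{Operator norms on free groups},
Boll. Un. Mat. Ital. B (6) 1 (1982), 1055--1065.

\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel, D. Osin,
\emph{Hyperbolically embedded subgroups and rotating families in groups
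acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.
1156.

\bibitem[Da]{Da} M. W. Davis, \emph{The geometry and topology of Coxeter
groups}, Princeton University Press, 2008.

\bibitem[DS1]{DS1} C. Dru\c tu, M. Sapir, \emph{Tree-graded spaces and
asymptotic cones of groups}, Topology 44 (2005), 959--1058.

\bibitem[DS2]{DS2} C. Dru\c tu, M. Sapir, \emph{Relatively hyperbolic
groups with rapid decay property}, Int. Math. Res. Not. 2005, no. 19,
1181--1194; arXiv:math/0405500.

\bibitem[Ha]{Ha} U. Haagerup, \emph{An example of a non nuclear
$C^*$-algebra, which has the metric approximation property}, Invent.
Math. 50 (1979), 279--293.

\bibitem[dlH]{dlH} P. de la Harpe, \emph{Groupes hyperboliques,
alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad.
Sci. Paris S\'er. I 307 (1988), 771--774.

\bibitem[J]{J} P. Jolissaint, \emph{Rapidly decreasing functions in
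reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990),
167--196.

\bibitem[L]{L} V. Lafforgue, \emph{A proof of property (RD) for
cocompact lattices of $SL(3,\R)$ and $SL(3,\C)$}, J. Lie Theory 10
(2000), 255--267.

\bibitem[N1]{N1} B. Nica, \emph{On the degree of rapid decay}, Proc.
Amer. Math. Soc. 138 (2010), 2341--2347.

\bibitem[N2]{N2} B. Nica, \emph{On operator norms for hyperbolic
groups}, J. Topol. Anal. 9 (2017); arXiv:1509.08317.

\bibitem[O1]{O1} D. Osin, \emph{Relatively hyperbolic groups: intrinsic
geometry, algebraic properties, and algorithmic problems}, Mem. Amer.
Math. Soc. 179 (2006), no. 843.

\bibitem[O2]{O2} D. Osin, \emph{Acylindrically hyperbolic groups},
Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem[RRS]{RRS} J. Ramagge, G. Robertson, T. Steger, \emph{A Haagerup
inequality for $\tilde A_1\times\tilde A_1$ and $\tilde A_2$ buildings},
Geom. Funct. Anal. 8 (1998), 702--731.

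\bibitem[San]{San} P. O. Santos, \emph{A centroid framework for
operator-valued Haagerup inequalities}, arXiv:2608.26643.

\bibitem[Sa]{Sa} M. Sapir, \emph{The Rapid Decay property and centroids
in groups}, J. Topol. Anal. 7 (2015); arXiv:1405.0757.

\end{thebibliography}

\end{document}
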